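\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\BF}{\mathrm{BF}}
\newcommand{\DB}{\mathrm{DB}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\In}{\mathtt{in}}
\newcommand{\Out}{\mathtt{out}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Butterflies Embed in Shuffle Networks with Constant Dilation,\\ but Not Conversely}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The butterfly and the de Bruijn (or shuffle-exchange) graph are the two standard bounded-degree substitutes for the hypercube. Each can emulate the other with constant slowdown if processors are allowed to repeat one another's computation. For \emph{embeddings}, where no work is repeated, the best dilation known for an $N$-vertex butterfly in a de Bruijn graph of comparable size has been $O(\lg\lg N)$, due to Annexstein, Baumslag and Rosenberg (1990).

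In this paper, we decide for both directions whether constant dilation is possible. The $N$-vertex butterfly has a one-to-one embedding in a de Bruijn graph on $O(N)$ vertices with constant dilation and constant congestion. In contrast, every embedding of the $N$-vertex de Bruijn graph in a butterfly has dilation
\[
\Omega(\lg^* N),
\]
no matter how large the butterfly is, and even if $N^{0.99}$ vertices may share an image.

The embedding is a succinct encoding of the butterfly's vertices with $O(1)$ redundant bits. It is based on \emph{data interpretation}, an idea that Yu introduced for static dictionaries.
\end{abstract}

\tableofcontents

\section{Introduction}

Given a \emph{guest} graph $G$ and a \emph{host} graph $H$, an \emph{embedding} places each vertex of $G$ on a vertex of $H$, and connects the images of every two adjacent vertices by a path. Its cost is measured by
\begin{compactitem}
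\item the \emph{load}: the largest number of guest vertices placed on one host vertex;
\item the \emph{dilation}: the length of the longest path;
\item the \emph{congestion}: the largest number of paths through one host edge;
\item the \emph{expansion}: the ratio $|V(H)|/|V(G)|$.
\end{compactitem}
When the first three are constants, the network $H$ can run every algorithm written for $G$ with constant slowdown.

We study two classical networks of degree at most four (see~\cite{Lei92}). The (wrapped) \emph{butterfly} $\BF_m$ has a vertex $(\ell,w)$ for each \emph{level} $\ell\in\Z_m$ and each \emph{row} $w=(w_0,\ldots,w_{m-1})\in\bits^m$. It joins $(\ell,w)$ to $(\ell+1,w')$ whenever $w$ and $w'$ agree outside coordinate $\ell$. The \emph{de Bruijn graph} $\DB_n$ has vertex set $\bits^n$, and joins $ax$ to $xb$ for all $x\in\bits^{n-1}$ and all bits $a,b$. Both graphs are undirected. The cube-connected cycles and the Bene\v{s} network are variants of the former, and the shuffle-exchange graph is a variant of the latter.

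The two networks are close relatives. Reading the row cyclically from the current level,
\[
(\ell,w)\ \mapsto\ w_\ell w_{\ell+1}\cdots w_{\ell-1},
\]
sends edges of $\BF_m$ to edges of $\DB_m$. However, this map forgets the level, so its load is $m$. One can append $\ell$ in binary, but then every step has to rewrite these bits, and the dilation is $\Theta(\lg m)$.\footnote{All logarithms are to base two, and $\lg^*$ is the iterated logarithm.} With $N=m2^m$, this is the $O(\lg\lg N)$ bound of Annexstein, Baumslag and Rosenberg~\cite{ABR90}. Schwabe~\cite{Sch90} and Koch, Leighton, Maggs, Rao, Rosenberg and Schwabe~\cite{KLMRRS97} showed that each network can \emph{emulate} the other with constant slowdown. Their emulations let several host processors recompute the state of the same guest processor, and are not embeddings.

These works leave open whether either network embeds in the other at constant cost. We are not aware of any later improvement on $O(\lg\lg N)$, or of any super-constant lower bound in either direction.

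\subsection{Our contributions}

We answer the question in both directions, and the answers differ. The butterfly does embed at constant cost.

\begin{theorem}\label{thm_main}
There is a constant $C$ such that for every $m\geq 3$ and $N=m2^m$,
\begin{compactenum}[(a)]
\item $\BF_m$ has a one-to-one embedding in a de Bruijn graph with dilation, congestion and expansion at most $C$;
\item $\BF_m$ has an embedding in $\DB_{\lceil\lg N\rceil}$ with load, dilation and congestion at most $C$.
\end{compactenum}
Both embeddings can be computed deterministically in time polynomial in $N$.
\end{theorem}

\paragraph{The converse.}
The de Bruijn graph does not, even when the expansion is unrestricted and the load is very large.

\begin{theorem}\label{thm_lower}
For every $\epsilon\in(0,1)$ there is a $c_\epsilon>0$ such that the following holds for all large $n$ and $N=2^n$. For every $m\geq3$, every embedding of $\DB_n$ in $\BF_m$ with load at most $N^{1-\epsilon}$ has dilation at least $c_\epsilon\lg^*N$.
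\end{theorem}

Both theorems also hold, with other constants, for the variants named above (see Section~\ref{sec_variants}). Thus, although the two families are equivalent under emulations, the shuffle networks are strictly more powerful under embeddings. In particular, no embedding can replace the constant-slowdown emulation of shuffle networks by butterflies.

\subsection{Related work}

Bhatt, Chung, Hong, Leighton, Obreni\'c, Rosenberg and Schwabe~\cite{BCHLORS96} studied the butterfly as a host. They embedded complete binary trees at constant cost, and proved dilation lower bounds for planar guests such as meshes. Meshes are therefore already known to separate emulations from embeddings~\cite{KLMRRS97}. For the hypercube as a host, see Greenberg, Heath and Rosenberg~\cite{GHR90} on butterfly-like guests, and Baumslag, Heydemann, Opatrny and Sotteau~\cite{BHOS91} on shuffle-like guests.

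We encode the level by the position of a long run of zeros. This device is old. It underlies the prefix-synchronized codes of Gilbert~\cite{Gil60}, and runs of zeros serve as landmarks in the shuffle-exchange layout of Kleitman, Leighton, Lepley and Miller~\cite{KLLM83}. What we add is a way to keep such a code valid for \emph{every} row, while the row is being rewritten, with constant work per step and constant redundancy.

Our method comes from succinct data structures. P\v{a}tra\c{s}cu~\cite{Pat08} showed how to avoid rounding the size of each component up to a whole number of bits. Yu~\cite{Yu20} developed this into a calculus of strings with fractional lengths, and introduced data interpretation to obtain a nearly optimal Las Vegas dictionary. Hu, Liang, Yu, Zhang and Zhou~\cite{HLYZZ25} later achieved worst-case constant query time, again by letting one part of the data absorb the overhead of another.

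\subsection{Technical contributions}

\paragraph{Data interpretation during updates.}
The dictionary of~\cite{Yu20} starts from a structure that is fast, but wastes space on arbitrary choices. It then lets another part of the input dictate these choices, so that they store information. (In compression, a similar principle is known as bits-back coding~\cite{HvC93}.) We follow this plan, and interpret one part of the row as a pad that masks another part.

We cannot use the lemmas of~\cite{Yu20} as black boxes, because our encoding is not static. The masked bits arrive one at a time, and each must be stored on arrival. We design two interpretations of the same string, such that any prefix of one, together with the remaining suffix of the other, determines the string up to $O(1)$ possibilities. The first is in the style of asymmetric numeral systems~\cite{Dud13}, and the second is arithmetic coding.

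\paragraph{Routing through a constrained code.}
We also show how to pass from any encoding to any other in two sweeps, without creating long runs of zeros on the way. This is a weighted version of routing in the Bene\v{s} network~\cite{Ben65}. Even splitting is replaced by Knuth's two-way rounding~\cite{Knu95}, which Miller, Pritikin and Sudborough~\cite{MPS14} have used to embed grids in hypercubes.

\section{Overview}\label{sec_overview}

Think of a butterfly vertex as a circular tape with a head. Each step moves the head over one cell and may rewrite that cell. A de Bruijn vertex is the same object, except that we only see the tape \emph{relative to the head}. To prove Theorem~\ref{thm_main}, we must simulate a tape of $m$ cells by a tape of $m+\lg m+O(1)$ cells whose content reveals the position of the head. It suffices to determine the guest vertex up to $O(1)$ possibilities, since $O(1)$ further bits can be kept next to the head.

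\subsection{Random rows}

Let $k=\lceil\lg m\rceil$, and write the \emph{marker} $10^k$ at a fixed place on the tape. A random row contains $O(1)$ other copies of the marker in expectation. Hence, for a typical row, there are only $O(1)$ candidates for the position of the head.

A worst-case row, however, contains about $m/k$ false markers. Strings without false markers have constant density, so the row can be \emph{encoded} as such a string with $O(1)$ extra bits. The difficulty is to maintain the encoding. The guest may write false markers continually, and the host can only touch $O(1)$ cells near its head in each step.

\subsection{Using data interpretation}

Here is a solution that wastes space. Divide the host tape into interleaved \emph{tracks}, and space out the bits of the marker so that each occurrence lies on a single track. Store a guest bit $y$ on two tracks, as the \emph{column}
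\[
(r,\ r\oplus y).
\]
By choosing the pad bit $r$, we can put a $1$ on whichever track we like. So both tracks can be kept free of long runs of zeros, whatever the guest writes. But the tape is now twice as long.

The pad is far from forced. If $r$ is uniform, then each track receives a uniform bit \emph{regardless of $y$}, and a run of $k$ zeros has probability $2^{-k}$. Avoiding these runs costs only $O(2^{-k})$ bits of freedom per column. Over a segment of $T=\Theta(m)$ columns, the pad therefore has $T-O(1)$ bits of freedom. We use them to store a second segment $x$ of the row, which the guest is not touching at the moment. That is, we \emph{interpret} $x$ as the pad. Now $2T$ cells hold $2T$ bits of the guest. The losses of $O(2^{-k})$ bits have to be added up as fractions, as in~\cite{Pat08,Yu20}, since we cannot afford to round each of them.

\subsection{Constructing the interpretations}

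While the guest overwrites a segment, the cells ahead of the head encode $x$ with the old bits, and the cells behind it encode $x$ with the new bits. The two parts should hold complementary information about $x$. We let the part ahead confine the integer $x$ to an interval. We let the part behind split \emph{every} interval almost evenly. Together they leave $O(1)$ candidates.

Eventually the guest reaches $x$ itself, and the two segments must trade roles before then. This takes two sweeps of the host's head, during which neither segment changes. We therefore split the row into four pairs of segments, each pair on its own two tracks. In every sweep, one pair is being overwritten while the other three are being recoded or are idle.

\subsection{The converse}

A de Bruijn vertex has no level, so an embedding in a butterfly has to invent one from a sliding window of bits. Suppose the dilation is $D$, and cut a random bit stream into blocks so that a window has $O(D)$ blocks. By Ramsey's theorem, with a probability that depends only on $D$, the invented level hardly moves while the entire window is replaced. The host then rewrites few cells, which is exponentially unlikely if the load is not huge.

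\subsection{Organization}

Section~\ref{sec_prelim} collects notation and standard tools. In Section~\ref{sec_embed}, we state the main technical lemma and derive Theorem~\ref{thm_main} from it. We prove the lemma in Section~\ref{sec_pair}, and Theorem~\ref{thm_lower} in Section~\ref{sec_lower}.

\section{Preliminaries and Notations}\label{sec_prelim}

\subsection{Rings}

A \emph{ring} is a vector $c\in\bits^{\Z_n}$, and its coordinates are \emph{cells}. For a \emph{head position} $h\in\Z_n$, let
\[
\langle c,h\rangle:=c_hc_{h+1}\cdots c_{h-1},
\]
which is a vertex of $\DB_n$. Distances between cells are cyclic.

\begin{proposition}\label{prop_ring}
Let $n\geq 2d+1$. Suppose that $h'$, and every cell in which $c$ and $c'$ differ, is within distance $d$ of $h$. Then $\langle c,h\rangle$ and $\langle c',h'\rangle$ are at distance at most $5d+2$ in $\DB_n$.
\end{proposition}
\begin{proof}
Moving the head between $i$ and $i+1$, and setting cell $i$ arbitrarily, is a step in $\DB_n$. Move the head to $h-d$, then to $h+d+1$ while writing $c'$, and then to $h'$.
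\end{proof}

\begin{proposition}\label{prop_register}
If a graph embeds in $\DB_n$ with dilation $D$ and load at most $2^j$, where $j\geq1$, then it has a one-to-one embedding in $\DB_{n+j}$ with dilation at most $(2j+1)\max\{D,1\}$.
\end{proposition}
\begin{proof}
Append distinct $j$-bit strings to the images of guest vertices that share an image. Let $p,p'\in\bits^j$. The vertices $vp$ and $vp'$ are both within distance $j$ of $0^jv$. If $v=ax$ and $v'=xb$, then $0^jv$ is adjacent to $0^{j-1}av'$, which is within distance $j$ of $v'p'$. So every step in $\DB_n$ can be simulated by $2j+1$ steps in $\DB_{n+j}$.
\end{proof}

All our graphs have degree at most four. Hence, an embedding with load $\lambda$ and dilation $D$ has congestion $O(\lambda4^D)$, and we need not discuss congestion further.

\subsection{Variants of the two networks}\label{sec_variants}

The shuffle-exchange graph on $\bits^n$ joins each string to its cyclic shifts by one position, and to the string with the last bit flipped. The cube-connected cycles on $\Z_m\times\bits^m$ join $(\ell,w)$ to $(\ell+1,w)$, and to $(\ell,w')$ where $w'$ is $w$ with bit $\ell$ flipped. The identity map has dilation at most two, in both directions, between these graphs and $\DB_n$ and $\BF_m$ respectively. The ordinary butterfly with levels $0,\ldots,m$ is a subgraph of $\BF_{m+1}$, and the Bene\v{s} network folds onto it with load two. Composing with these maps, and using Proposition~\ref{prop_register}, transfers both theorems to all these networks.

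\subsection{Two known theorems}

\begin{lemma}[two-way rounding~\cite{Knu95}]\label{lem_knuth}
Let $\Omega$ be a finite set with two linear orders, and let $p\in[0,1]$. There is a subset $\Omega'\subseteq\Omega$ such that
\[
\bigl|\,|\Omega'\cap I|-p|I|\,\bigr|<1
\]
for every initial segment $I$ of either order.
\end{lemma}

This is the case of Knuth's theorem in which all the numbers to be rounded equal $p$. The subset is found by one integral flow computation. Note that $\Omega'$ is empty if $p=0$, and $\Omega'=\Omega$ if $p=1$.

\begin{lemma}[\cite{ER52}]\label{lem_ramsey}
For $q\geq2$ and $s\geq K\geq2$, let $R$ be the least integer such that every $q$-coloring of the $K$-element subsets of an $R$-element set is constant on the $K$-element subsets of some $s$-element set. Then $R$ is at most a tower of exponentials of height $K+1$ whose entries all equal $q^Ks$.
\end{lemma}

In particular, if $q,s=O(K)$, then $\lg^*R=O(K)$.

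\section{Embedding the Butterfly}\label{sec_embed}

In this section, we prove Theorem~\ref{thm_main} assuming the main technical lemma. The lemma maintains two segments of $T$ bits on two tracks.

\begin{definition}[strips]
A \emph{column} is a pair of bits, and its \emph{parity} is their XOR. A sequence of columns has two \emph{tracks}, formed by the first bits and by the second bits. It is \emph{clean} if neither track contains $k$ consecutive zeros. A \emph{strip} is a sequence of $T$ columns. We write $u[i,j]$ for columns $i,\ldots,j$ of $u$, counting from $1$.
\end{definition}

The head moves back and forth along the strip. Let $\eta:\Z\to\{0,\ldots,T\}$ be the function of period $2T$ with
\[
\eta(t)=t\quad\text{and}\quad\eta(T+t)=T-t\qquad\text{for }0\leq t\leq T.
\]
At time $\tau$, the head has $\eta(\tau)$ columns to its left. Going from time $\tau$ to $\tau+1$, it crosses column $\max\{\eta(\tau),\eta(\tau+1)\}$. Note that $\eta(\tau-T)=T-\eta(\tau)$.

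\begin{lemma}[main technical lemma]\label{lem_main}
Let $T$ and $k$ be positive integers with $2^k\geq8T$. There are maps $U_\tau$, for $\tau\in\Z_{8T}$, from pairs $\sigma=(s,s')\in\bits^T\times\bits^T$ to strips, such that
\begin{compactenum}[(i)]
\item every strip has at most $864$ preimages under each $U_\tau$;
\item $U_\tau(\sigma)[1,\eta(\tau)]$ and $U_\tau(\sigma)[\eta(\tau)+1,T]$ are both clean;
\item $U_\tau(\sigma)$ and $U_{\tau+1}(\tilde\sigma)$ agree outside the column crossed by the head, in each of the following cases:
\begin{compactitem}
\item $\sigma=\tilde\sigma$;
\item $\tau=t$ with $0\leq t<T$, and $\sigma,\tilde\sigma$ differ only in bit $t+1$ of the first string;
\item $\tau=4T+t$ with $0\leq t<T$, and $\sigma,\tilde\sigma$ differ only in bit $t+1$ of the second string.
\end{compactitem}
\end{compactenum}
The maps can be tabulated in time $2^{O(T+k)}$.
\end{lemma}

\begin{remark}
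A strip has exactly as many bits as the pair it represents. The whole cost of cleanliness is the constant in (i).
\end{remark}

We prove the lemma in Section~\ref{sec_pair}. For Theorem~\ref{thm_main}, we may assume that $m$ exceeds a large constant. Set
\[
k:=\lceil\lg m\rceil,\qquad T:=\left\lfloor\frac{m-7(k+1)}{8}\right\rfloor,\qquad z:=m-8T,\qquad n:=m+k+1.
\]
Then $2^k\geq8T$, and $7(k+1)\leq z\leq7(k+1)+7$.

\begin{lemma}\label{lem_bounded_load}
$\BF_m$ embeds in $\DB_n$ with dilation at most $47$ and load at most $2^{47}$.
\end{lemma}

\begin{proof}
Cut the row $w$ into eight consecutive segments $S_0,\ldots,S_7$ of $T$ bits, followed by $z$ leftover bits. We define a ring $c(\ell,w)$ and a head position $h(\ell)$ for $0\leq\ell<m$, and map $(\ell,w)$ to $\langle c(\ell,w),h(\ell)\rangle$. Number the $n$ cells from $-(z+k+1)$ to $8T-1$. The cells with nonnegative numbers form the \emph{main area}, and the others form the \emph{marker area}.

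\paragraph{The main area.}
Let $\bar\ell:=\min\{\ell,8T\}$. For $i=0,1,2,3$, take the strip
\[
U_{\bar\ell-iT}(S_i,S_{i+4}),
\]
and reverse the order of its columns if $i$ is odd. Write column $j$ of the result in cells $8(j-1)+2i$ and $8(j-1)+2i+1$. Thus the eight tracks occupy the eight residue classes modulo $8$.

Since $\eta(\tau-T)=T-\eta(\tau)$, the reversal aligns the heads of the four strips. Each has $\eta(\bar\ell)$ columns to its left. For $\ell<8T$, we set $h(\ell):=8\eta(\ell)$.

\paragraph{The marker area.}
This area has between $8(k+1)$ and $8(k+1)+7$ cells. Write $1,0,\ldots,0$ in the $k+1$ cells
\[
-8(k+1),\ -8k,\ \ldots,\ -8.
\]
Call the other cells $e_1>e_2>\cdots>e_z$, so that $e_1=-1$ and $e_2=-2$. List them as $d_1,\ldots,d_z$, taking first the odd indices in increasing order and then the even indices in decreasing order. Then $d_1=-1$, $d_z=-2$, and $|d_{j+1}-d_j|\leq3$. For $j=1,\ldots,z$, write the leftover bit $w_{8T+j-1}$ in cell $d_j$, and set $h(8T+j-1):=d_j$.

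\paragraph{Dilation analysis.}
Consider an edge from $(\ell,w)$ to $(\ell+1,w')$.

Suppose first that $\ell=jT+t$ with $0\leq j\leq7$ and $0\leq t<T$. Only bit $t+1$ of $S_j$ may change. This segment belongs to strip $i=j\bmod4$. That strip is at time $t$ if $j=i$, and at time $4T+t$ if $j=i+4$. The pairs of the other three strips do not change. By Lemma~\ref{lem_main}(iii), the rings differ only in the eight cells of the crossed column. These are within distance $8$ of $h(\ell)$. The head position changes by $8$, except that it goes from $8$ to $-1$ when $\ell=8T-1$.

Now suppose that $\ell\geq8T$. The main area does not change. This includes the step from level $m-1$ to level $0$, because times are taken modulo $8T$. Only cell $h(\ell)$ may change, and the head position changes by at most $3$.

In all cases, Proposition~\ref{prop_ring} with $d=9$ bounds the distance between the images by $47$.

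\paragraph{Load analysis.}
Call a cell $a$ an \emph{occurrence} in a ring if the cells $a,a+8,\ldots,a+8k$ (modulo $n$) read $10^k$.

\begin{claim}\label{cl_occ}
Every ring $c(\ell,w)$ has at most $24$ occurrences.
\end{claim}

If $a$ is an occurrence and $1\leq j\leq k$, then $a+8j$ is not. So any $8(k+1)$ consecutive cells include at most $8$ occurrences.

By Lemma~\ref{lem_main}(ii), the span $a,a+1,\ldots,a+8k$ of an occurrence cannot lie within the cells $0,\ldots,8\eta(\bar\ell)-1$, nor within the cells $8\eta(\bar\ell),\ldots,8T-1$. Hence the span meets the marker area, or it contains both $8\eta(\bar\ell)-1$ and $8\eta(\bar\ell)$. The first case confines $a$ to an interval of at most $8k+8(k+1)+7\leq16(k+1)$ cells. The second confines it to an interval of $8k$ cells. This gives at most $16+8$ occurrences, proving Claim~\ref{cl_occ}.

Fix a vertex $v$ in the image. Read cyclically, $v$ is a rotation of some ring $c(\ell,w)$, so it has at most $24$ occurrences. For every preimage of $v$, the true marker is one of them, and its offset in $v$ determines the head position. This leaves at most $24$ head positions. Each equals $h(\ell)$ for at most $8$ levels below $8T$, and for at most one other level.

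Given $v$ and $\ell$, the ring is determined. It reveals the leftover bits, and by Lemma~\ref{lem_main}(i), it leaves at most $864^4$ choices for the eight segments. The load is therefore at most $24\cdot9\cdot864^4<2^{47}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
We have $n=\lceil\lg N\rceil+1$. Part (a) follows from Lemma~\ref{lem_bounded_load} and Proposition~\ref{prop_register}. For part (b), delete the last bit of every image. This sends edges of $\DB_n$ to edges or loops of $\DB_{n-1}$, and at most doubles the load. The running time is polynomial in $N$ because $T+k=O(m)$.
\end{proof}

\section{Strips for a Pair of Segments}\label{sec_pair}

In this section, we prove Lemma~\ref{lem_main}. Throughout, $2^k\geq8T$. We need two operations. The first overwrites a segment $s$ in one sweep, using the other segment $x$ as the pad.

\begin{lemma}[overwriting]\label{lem_overwrite}
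There are maps $\In$ and $\Out$ from $\bits^T\times\bits^T$ to clean strips, such that for every $0\leq t\leq T$,
\begin{compactenum}[(i)]
\item $\In(s;x)[1,t]$ depends only on $x$ and $s_1,\ldots,s_t$;
\item $\Out(s;x)[t+1,T]$ depends only on $x$ and $s_{t+1},\ldots,s_T$;
\item every strip has at most $104$ preimages under the map
\[
X_t(s;x):=\In(s;x)[1,t]\circ\Out(s;x)[t+1,T],
\]
where $\circ$ denotes concatenation.
\end{compactenum}
\end{lemma}

The second passes between two encodings in two sweeps.

\begin{lemma}[recoding]\label{lem_recode}
Let $E$ and $E'$ be maps from a finite set $\Omega$ to strips, under each of which every strip has at most $104$ preimages. There is a map $M$ from $\Omega$ to clean strips such that for every $0\leq t\leq T$, every strip has at most $864$ preimages under each of the maps
\[
\sigma\mapsto M(\sigma)[1,t]\circ E(\sigma)[t+1,T]
\qquad\text{and}\qquad
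\sigma\mapsto M(\sigma)[1,t]\circ E'(\sigma)[t+1,T].
\]
\end{lemma}

We first show how they imply the main technical lemma.

\begin{proof}[Proof of Lemma~\ref{lem_main}]
For $\sigma=(s,s')$, let
\[
E(\sigma):=X_T(s;s')=\In(s;s'),\qquad E'(\sigma):=X_0(s';s)=\Out(s';s).
\]
These strips are clean, and Lemma~\ref{lem_overwrite}(iii) allows us to apply Lemma~\ref{lem_recode}. Let $M$ be the resulting map. For $0\leq t\leq T$, define
\begin{align*}
U_t(\sigma)&:=X_t(s;s') &&\text{(overwrite $s$)},\\
U_{T+t}(\sigma)&:=E(\sigma) &&\text{(idle)},\\
U_{2T+t}(\sigma)&:=M(\sigma)[1,t]\circ E(\sigma)[t+1,T] &&\text{(from $E$ to $M$)},\\
U_{3T+t}(\sigma)&:=M(\sigma)[1,T-t]\circ E'(\sigma)[T-t+1,T] &&\text{(from $M$ to $E'$)}.
\end{align*}
The definitions agree at times $T$, $2T$ and $3T$. We also have $U_{4T}(s,s')=X_0(s';s)=U_0(s',s)$. So we may extend them by
\[
U_{4T+\tau}(s,s'):=U_\tau(s',s)\qquad\text{for }0\leq\tau\leq4T,
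\]
and then $U_{8T}=U_0$.

Item (i) follows from Lemma~\ref{lem_overwrite}(iii) and Lemma~\ref{lem_recode}. Item (ii) holds because $U_\tau(\sigma)$ is a prefix of $\eta(\tau)$ columns of a clean strip, followed by a suffix of a clean strip.

Item (iii) is immediate from the definitions when $\sigma=\tilde\sigma$. Suppose that $s$ and $\tilde s$ differ only in bit $t+1$. Then $X_t(s;s')$ and $X_{t+1}(\tilde s;s')$ have the same first $t$ columns by Lemma~\ref{lem_overwrite}(i), and the same last $T-t-1$ columns by Lemma~\ref{lem_overwrite}(ii). This is the second case of item (iii), and the third is symmetric.

The constructions below use $2^{O(T)}$ applications of Lemma~\ref{lem_knuth} to sets of size at most $4^T$, and rational arithmetic on numbers of $O(Tk)$ bits. This gives the running time.
\end{proof}

\subsection{A distribution on pads}

We first show that for every sequence of parities, there is a nearly uniform distribution on clean strips with these parities, which can be generated without looking ahead. We use a potential function in the manner of Erd\H{o}s and Selfridge~\cite{ES73}.

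For a sequence $u$ of columns, let $a(u)$ and $b(u)$ be the numbers of trailing zeros on its two tracks. Its \emph{weight} is
\[
W(u):=\max\bigl\{0,\ 1-2^{a(u)-k}-2^{b(u)-k}\bigr\}.
\]
If $W(u)>0$, then $a(u)$ and $b(u)$ are at most $k-1$, and not both equal $k-1$. Hence $W(u)\geq1/4$. Call $u$ \emph{live} if all its prefixes, including $u$, have positive weight. The empty sequence is live because $k\geq3$, and every live sequence is clean.

For a column $\gamma$, let $\bar\gamma$ be the column with both bits flipped. These are the two columns of the same parity. For a live $u$, define
\[
P(\gamma\mid u):=\frac{W(u\gamma)}{W(u\gamma)+W(u\bar\gamma)}.
\]

\begin{claim}\label{cl_flat}
The denominator is positive. Moreover, if $u\gamma_1\cdots\gamma_j$ is live and $j\leq T$, then
\[
\prod_{i=1}^jP(\gamma_i\mid u\gamma_1\cdots\gamma_{i-1})\leq8\cdot2^{-j}.
\]
\end{claim}
\begin{proof}
On each track, one of $\gamma,\bar\gamma$ extends the run of zeros and the other ends it. Therefore, for every live $u$,
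\begin{align*}
W(u\gamma)+W(u\bar\gamma)
&\geq2-\bigl(2^{a(u)+1-k}+2^{-k}\bigr)-\bigl(2^{b(u)+1-k}+2^{-k}\bigr)\\
&=2W(u)-2^{1-k}\\
&\geq2W(u)\left(1-\frac1{2T}\right).
\end{align*}
The last step uses $W(u)\geq1/4$ and $2^k\geq8T$. Applying this bound to every factor, the product telescopes, and is at most
\[
\frac{W(u\gamma_1\cdots\gamma_j)}{W(u)}\cdot2^{-j}\left(1-\frac1{2T}\right)^{-T}\leq4\cdot2^{-j}\cdot2.\qedhere
\]
\end{proof}

Thus, given a live $u$ and a parity, $P(\cdot\mid u)$ is a distribution on the two columns of that parity. Every column of positive probability keeps the sequence live.

\subsection{Data interpretation}

Next, we replace random choices by data. Consider a finite rooted tree in which every internal node has one or two children. Its edges have positive probabilities that sum to one over the children of each internal node. We call the tree \emph{flat} if the product of the probabilities along every downward path of $j$ edges is at most $8\cdot2^{-j}$.

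\begin{lemma}[interpretation]\label{lem_interpret}
Let $\Omega$ be a finite set with two linear orders. Given a flat tree, we can assign to each element of $\Omega$ a path from the root to a leaf, such that for every node $u$ of depth $t$ and every interval $I$ of either order, at most
\[
8\cdot2^{-t}|I|+32
\]
elements of $I$ pass through $u$. The first $t$ edges of each path depend only on $\Omega$, its two orders, and the first $t$ layers of edges of the tree.
\end{lemma}
\begin{proof}
We work from the root down. Let $\Omega_u$ be the set of elements that reach $u$. If $u$ has one child, send them all to it. Otherwise, let $p$ be the probability of the first child. Apply Lemma~\ref{lem_knuth} to $\Omega_u$ with the two induced orders, using a fixed deterministic algorithm. Send the resulting subset to the first child and the rest to the second. The last assertion of the lemma is then clear.

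An interval is the difference of two initial segments. So if $u'$ is either child of $u$ and its edge has probability $p'$, then
\[
|\Omega_{u'}\cap I|\leq p'\,|\Omega_u\cap I|+2.
\]
Unroll this inequality along the path to a node of depth $t$. The term $|I|$ is multiplied by the probability of the entire path. Each additive error is multiplied by the probability of the part of the path below it. By flatness, the total is at most
\[
8\cdot2^{-t}|I|+2\sum_{j=0}^{t-1}8\cdot2^{-j}\leq8\cdot2^{-t}|I|+32.\qedhere
\]
\end{proof}

The rounding errors do not accumulate, because each one is itself divided among the later branches. This lets us lose only a small fraction of a bit per column.

\subsection{Overwriting a segment}

\begin{proof}[Proof of Lemma~\ref{lem_overwrite}]
View $x$ as an integer in $\{0,\ldots,2^T-1\}$. In both encodings, column $i$ will have parity $s_i$.

\paragraph{The encoding $\In$.}
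Fix $s$. Form the tree whose nodes of depth $t\leq T$ are the live sequences with parities $s_1,\ldots,s_t$. Give the edge from $u$ to $u\gamma$ the probability $P(\gamma\mid u)$, and order siblings by the first bit of $\gamma$. This tree is flat by Claim~\ref{cl_flat}.

Apply Lemma~\ref{lem_interpret} to $\{0,\ldots,2^T-1\}$, with the natural order as both orders. Let $\In(s;x)$ be the leaf assigned to $x$. It is a clean strip. The first $t$ layers of the tree depend only on $s_1,\ldots,s_t$, which proves (i).

\paragraph{The encoding $\Out$.}
We generate the columns from right to left, by arithmetic coding. Start with the empty sequence $u$ and the real interval $J=[0,2^T)$. For $i=T,T-1,\ldots,1$, do the following.
\begin{compactenum}
\item Let $\gamma=(0,s_i)$. Cut $J$ into two half-open intervals of lengths $P(\gamma\mid u)|J|$ and $P(\bar\gamma\mid u)|J|$, in this order.
\item If $x$ lies in the first, let column $i$ of $\Out(s;x)$ be $\gamma$. Otherwise, let it be $\bar\gamma$.
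\item Append the chosen column to $u$, and replace $J$ by the part that contains $x$.
\end{compactenum}
The sequence $u$ stays live, since a column of probability zero gets an empty interval. The strip $\Out(s;x)$ is the reversal of the final $u$, so it is clean. Item (ii) holds by construction.

After $T-t$ rounds, the interval $J$ is determined by the columns $\Out(s;x)[t+1,T]$. By Claim~\ref{cl_flat}, its length is at most $8\cdot2^t$.

\paragraph{Counting preimages.}
Suppose we are given the strip $X_t(s;x)$. Its parities reveal $s$. Its last $T-t$ columns confine $x$ to an interval $I$ of at most $8\cdot2^t+1$ integers. Its first $t$ columns name a node of depth $t$ through which $x$ passes, in the tree for $s$. By Lemma~\ref{lem_interpret}, the number of candidates for $x$ is at most
\[
8\cdot2^{-t}(8\cdot2^t+1)+32\leq104.
\]
This proves (iii).
\end{proof}

\subsection{Recoding a strip}

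\begin{proof}[Proof of Lemma~\ref{lem_recode}]
Sort $\Omega$ lexicographically by $E(\sigma)$, reading the columns from right to left and breaking ties arbitrarily. For each $t$, the elements with a given value of $E(\sigma)[t+1,T]$ then form an interval. This interval has at most $104\cdot4^t$ elements, since there are $4^t$ ways to complete the strip. Define a second order from $E'$ in the same way.

Form a tree of depth $2T$ whose nodes of depth $2t$ are the live sequences of $t$ columns. From such a node $u$ with $t<T$, first choose a parity, each with probability $1/2$. Then choose a column $\gamma$ of that parity with probability $P(\gamma\mid u)$, omitting edges of probability zero.

Consider a downward path with $j_1$ edges of the first kind and $j_2$ of the second. The latter choose consecutive columns, so by Claim~\ref{cl_flat}, the probability of the path is at most $2^{-j_1}\cdot8\cdot2^{-j_2}$. Hence the tree is flat.

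Apply Lemma~\ref{lem_interpret} with the two orders, and let $M(\sigma)$ be the leaf assigned to $\sigma$. It is a clean strip. The value of $M(\sigma)[1,t]$ names a node of depth $2t$. The value of $E(\sigma)[t+1,T]$, or of $E'(\sigma)[t+1,T]$, names an interval of one of the orders. The number of elements consistent with both is at most
\[
8\cdot4^{-t}\cdot104\cdot4^t+32=864.\qedhere
\]
\end{proof}

This completes the proofs of Lemma~\ref{lem_main} and Theorem~\ref{thm_main}.

\section{Lower Bound for the Converse}\label{sec_lower}

In this section, we prove Theorem~\ref{thm_lower}. The proof uses the fact that a finitely-valued function of a sliding window over independent symbols has long constant runs with probability bounded away from zero. This fact is known: see Alon and Feldheim~\cite{AF14}. It is closely related to the $\lg^*$ barrier for distributed symmetry breaking~\cite{Lin92,NS95}. We include its short proof as Claim~\ref{cl_likely}.

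\begin{proof}[Proof of Theorem~\ref{thm_lower}]
Let $f$ embed $\DB_n$ in $\BF_m$ with dilation $D$ and load at most $2^{(1-\epsilon)n}$. Since $f$ is not constant, $D\geq1$. We may assume that $D\leq\lg n$, as otherwise we are done. Set
\[
b:=\left\lfloor\frac{\epsilon n}{16D}\right\rfloor,\qquad K:=\left\lceil\frac nb\right\rceil=O(D/\epsilon).
\]
A \emph{block} is a string of $b$ bits. For blocks $a_1,\ldots,a_K$, let $\omega(a_1,\ldots,a_K)\in\bits^n$ consist of the last $n$ bits of their concatenation. The vertices $\omega(a_1,\ldots,a_K)$ and $\omega(a_2,\ldots,a_{K+1})$ are at distance at most $b$ in $\DB_n$.

The diameter of $\DB_n$ is at most $n$. Hence, the levels used by $f$ lie in an arc of $\Z_m$ with at most $2Dn+1$ elements (possibly all of $\Z_m$). Cut this arc into at most $2K+1$ arcs of at most $Db$ levels each. The \emph{color} of $(a_1,\ldots,a_K)$ is the arc that contains the level of $f(\omega(a_1,\ldots,a_K))$.

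Let $a_1,\ldots,a_{2K}$ be independent uniform blocks. Let $\cE$ be the event that the $K+1$ tuples $(a_{i+1},\ldots,a_{i+K})$, for $i=0,\ldots,K$, all have the same color. Let $R$ be the number from Lemma~\ref{lem_ramsey} with $q=2K+1$ and $s=2K$.

\begin{claim}\label{cl_likely}
$\Pr[\cE]\geq R^{-2K}$.
\end{claim}

Take $R$ independent uniform blocks. Color each set of $K$ indices by the color of the corresponding subsequence. For every outcome, some set of $2K$ indices is monochromatic. A fixed set of $2K$ indices is monochromatic with probability at most $\Pr[\cE]$. By the union bound, $\binom R{2K}\Pr[\cE]\geq1$, which proves the claim.

\begin{claim}\label{cl_unlikely}
$\Pr[\cE]\leq2^{-\epsilon n/2}$.
\end{claim}

Fix $a_1,\ldots,a_K$, and let $A$ be their color. Let
\[
x:=\omega(a_1,\ldots,a_K),\qquad x':=\omega(a_{K+1},\ldots,a_{2K}).
\]
Then $x'$ is still uniform on $\bits^n$. If $\cE$ occurs, then $f(x)$ is joined to $f(x')$ by $K$ consecutive walks, each of which starts at a level in $A$ and has length at most $Db$. These walks stay in the set $A^+$ of levels within distance $Db$ of $A$, and $|A^+|\leq3Db$.

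An edge between levels $\ell$ and $\ell+1$ can only change coordinate $\ell$. So the rows of $f(x)$ and $f(x')$ agree outside $A^+$, and the level of $f(x')$ lies in $A$. This leaves at most
\[
Db\cdot2^{3Db}\leq2^{4Db}\leq2^{\epsilon n/4}
\]
possibilities for $f(x')$. Each has at most $2^{(1-\epsilon)n}$ preimages. The conditional probability of $\cE$ is therefore at most $2^{-3\epsilon n/4}$, which proves the claim.

\medskip
The two claims give $2K\lg R\geq\epsilon n/2$. By Lemma~\ref{lem_ramsey}, $\lg^*R=O(K)$. Hence, for large $n$, we have $\lg^*n=O(K)=O(D/\epsilon)$. Since $\lg^*N=\lg^*n+1$, the theorem follows.
\end{proof}

\section{Discussions and Open Problems}

We have not tried to optimize the constants in Theorem~\ref{thm_main}, and they are large. In one respect the embedding of~\cite{ABR90} remains better: it uses the smallest de Bruijn graph that can hold the butterfly, with no sharing of vertices. We do not know whether constant dilation is possible with load one in that graph.

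Our embedding takes time polynomial in the size of the network to compute, since the recoding step rounds a large set at once. It would be interesting to compute the image of a single vertex in time polynomial in $\lg N$.

Finally, Theorem~\ref{thm_lower} rules out constant dilation for the converse, but it does not determine the optimal dilation. The diameter of the butterfly gives an upper bound of $O(\lg N)$ with constant expansion. Closing the gap between $\lg^*N$ and $\lg N$ is the main problem that we leave open.

\end{document}
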